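\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\calD{\mathcal{D}}\def\calE{\mathcal{E}}\def\calG{\mathcal{G}}
\def\calI{\mathcal{I}}\def\calJ{\mathcal{J}}\def\calK{\mathcal{K}}
\def\calN{\mathcal{N}}\def\calO{\mathcal{O}}\def\calP{\mathcal{P}}
\def\calQ{\mathcal{Q}}\def\calR{\mathcal{R}}\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}\def\calU{\mathcal{U}}\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}\def\calX{\mathcal{X}}\def\calY{\mathcal{Y}}
\def\calZ{\mathcal{Z}}
\def\k{\Bbbk}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{\textsl{Lie}}
\DeclareMathOperator{\PL}{\textsl{PreLie}}
\DeclareMathOperator{\CL}{\textsl{CycLie}}
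\DeclareMathOperator{\Ass}{\textsl{Ass}}
\DeclareMathOperator{\Com}{\textsl{Com}}
\DeclareMathOperator{\Perm}{\textsl{Perm}}
\DeclareMathOperator{\Pois}{\textsl{Pois}}
\DeclareMathOperator{\Leib}{\textsl{Leib}}
\DeclareMathOperator{\Zinb}{\textsl{Zinb}}
\DeclareMathOperator{\Mag}{\textsl{Mag}}
\DeclareMathOperator{\Dend}{\textsl{Dend}}
\DeclareMathOperator{\LDend}{\textsl{LDend}}
\DeclareMathOperator{\Quadri}{\textsl{Quad}}

\begin{document}

\title{Free complements inside split operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko proved the factorization $\PL\cong\Lie\circ\calT(\CL)$ conjectured by Chapoton. For any connected operad $\calP$ with finite-dimensional components over any field, we give a necessary and sufficient condition for the splitting of $\calP$ to factor as $\calP$ composed with a free suboperad, and we characterize all such factorizations. In characteristic zero, the condition holds for all Nielsen--Schreier operads, for the associative and Poisson operads, and for all their iterated splittings. It also follows that every suboperad of $\PL$ complementary to $\Lie$ is free on $\CL$.
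\end{abstract}

\maketitle

\section*{Introduction}

A product $\triangleleft$ with commutator $[a,b]=a\triangleleft b-b\triangleleft a$ is called pre-Lie if
\[
(a_1\triangleleft a_2)\triangleleft a_3-(a_1\triangleleft a_3)\triangleleft a_2=a_1\triangleleft[a_2,a_3].
\]
Thus a pre-Lie algebra is a Lie algebra whose bracket has been split into two halves that make it a module over itself. The operations of any operad $\calP$ can be split in the same way \cite{BBGN,GK,PBG}. This produces an operad $\pre\calP$ and a morphism $\calP\to\pre\calP$. From associative, commutative and Poisson algebras one obtains dendriform, Zinbiel and pre-Poisson algebras \cite{Ag,LV}. Splitting twice leads to quadri-algebras \cite{AL} and L-dendriform algebras \cite{BLN}.

The morphism $\Lie\to\PL$ has been studied closely in characteristic zero. By results of Foissy \cite{Fo}, Chapoton \cite{Ch1}, and Bergeron and Livernet \cite{BLi}, it makes $\PL$ a free left $\Lie$-module. Bergeron and Loday \cite{BLo} showed that the operation $a\bullet b=a\triangleleft b+b\triangleleft a$ generates a free suboperad. Chapoton \cite{Ch2} conjectured a common refinement of these facts, and Dotsenko \cite{Do} proved that
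\begin{equation}\label{eq:D}
\PL\cong\Lie\circ\calT(\CL),
\end{equation}
where $\calT$ is the free operad functor and $\CL$ is the species of cyclic Lie elements. Laubie \cite{La} then extended \eqref{eq:D} to several pre-Lie products with a common commutator. On the associative side, free dendriform algebras are known to be free associative algebras \cite{LR}, and the dendriform operad is known to contain a magmatic suboperad \cite{BLo}.

In this paper we determine exactly when $\pre\calP$ has a factorization like \eqref{eq:D}, over any field. By Theorem~\ref{th:main}, this happens if and only if the exact forms have a complement in the module of one-forms of $\calP$ that is a free submodule. The generators of that submodule are then the generators of the free operad. The theorem also characterizes all the factorizations, which strengthens \eqref{eq:D} even for $\Lie$: \emph{every} suboperad $\calQ$ with $\PL=\Lie\circ\calQ$ is free on $\CL$. In Section~\ref{sec:app} we verify the criterion for all Nielsen--Schreier operads and for the associative, Leibniz, Zinbiel and Poisson operads; the last case rests on a determinant evaluated by Zagier \cite{Za}. We also treat iterated splittings, and extend Laubie's decomposition to all operads satisfying the criterion.

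\section{The main theorem}

The ground field $\k$ is arbitrary unless stated otherwise, and our references for operads and their modules are \cite{Fr,LV}. All species are linear and have finite-dimensional components. We write $\otimes$ for the Cauchy product, $\calX$ for the singleton species, and $\partial\calS(I)=\calS(I\sqcup\{*\})$ for the derivative. We put $f_\calS(t)=\sum_n\dim\calS(n)\,t^n/n!\in\mathbb{Q}[[t]]$. Operads are connected, that is, $\calP=\calX\oplus\calP^+$ with $\calP^+$ concentrated in arities at least two. Algebras are algebras in species that vanish on the empty set, so the free $\calP$-algebra on $\calW$ is $\calP\circ\calW$.

Modules over a $\calP$-algebra $A$ are left modules over the twisted associative algebra $U(A)=\partial\calP\circ_\calP A$, which is spanned by the expressions $p(*,a_1,\dots,a_m)$. The definition shows that $U(\calP\circ\calW)=\partial\calP\circ\calW$. It also shows that if a morphism $B\to A$ is bijective in arities less than $n$, then so is $U(B)\to U(A)$.

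Put $\calU=\partial\calP$. The module of \emph{one-forms} is the free left $\calU$-module $\Omega=\Omega_\calP=\calU\otimes\calX$. Thus $\Omega(I)=\bigoplus_{i\in I}\calP(I)$ is spanned by operations with one marked input, written as $p^{(i)}$ or by underlining that input. The formula $dp=\sum_ip^{(i)}$ defines an injective map of species $d\colon\calP\to\Omega$. We call a $\calU$-submodule $\calK\subset\Omega$ \emph{transversal} if $\Omega=d\calP\oplus\calK$.

The operad $\pre\calP$ is generated by $\Omega$, with the marked identity as its unit, subject to the relations
\begin{align}
(p\circ_jq)^{(i)}&=p^{(j)}\circ_jq^{(i)}&&\text{if $i$ is an input of $q$},\label{eq:r1}\\
(p\circ_jq)^{(i)}&=p^{(i)}\circ_jdq&&\text{if $i\ne j$ is an input of $p$}.\label{eq:r2}
\end{align}
Let $\sigma\colon\Omega\to\pre\calP$ be the canonical map. Summing the relations over $i$ shows that $\iota=\sigma d\colon\calP\to\pre\calP$ is a morphism of operads. The relations themselves say that the marked operations make each $\pre\calP$-algebra a module over its underlying $\calP$-algebra, the marked argument being the element of the module. For $\calP=\Lie$ we recover $\PL$, with $a\triangleleft b=[\ul a,b]$.

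A \emph{complement} is a suboperad $\calQ\subset\pre\calP$ such that the composition map $\calP\circ\calQ\to\pre\calP$ is bijective. For $\calS\subset\pre\calP$, we denote by $\langle\calS\rangle$ the span of all $o\circ_is$ with $o\in\pre\calP$ and $s\in\calS$. This is the ideal generated by $\calS$ in $\pre\calP$, regarded as an algebra over itself.

\begin{theorem}\label{th:main}
The operad $\pre\calP$ has a complement that is a free operad if and only if $\Omega$ has a transversal submodule that is a free $\calU$-module. More precisely, the following hold for species $\calY$ concentrated in arities at least two.
\begin{enumerate}
\item[(i)] If $\calY\subset\Omega$ freely generates a transversal submodule, then $\sigma$ induces an isomorphism of $\calP$-algebras
\[
\calP\circ\calT(\calY)\cong\pre\calP.
\]
\item[(ii)] For every complement $\calQ$, the submodule $\calK_\calQ=\sigma^{-1}\langle\calQ^+\rangle$ is transversal. We have $\calQ\cong\calT(\calY)$ if and only if $\calK_\calQ\cong\calU\otimes\calY$.
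\item[(iii)] A map of species $\phi\colon\calY\to\pre\calP$ induces an isomorphism $\calP\circ\calT(\calY)\to\pre\calP$ if and only if $\pre\calP=\iota\calP+\langle\phi\calY\rangle$ and
\begin{equation}\label{eq:size}
f_\calY=t-f_\calP/f_\calP'.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Transversal submodules vanish in arity one, so the first assertion follows from (i) and (ii). Write $\calO=\pre\calP$ and $f=f_\calP$. As in \cite{Do}, the isomorphism will come from a surjection and a dimension count. Here the dimensions of $\calO$ are not known in advance, and we obtain them inductively. There are six steps.

\smallskip
\textsl{Step one: the marked module is free.}
We claim that the map of $U(\calO)$-modules
\begin{equation}\label{eq:free}
\theta\colon U(\calO)\otimes\calX\to\calO,\qquad p(*,a_1,\dots,a_m)\otimes x\mapsto p(\ul x,a_1,\dots,a_m),
\end{equation}
is bijective. For $\calP=\Lie$ this is \cite[Th.~3.3]{CL}, whose argument we follow. On $\calN=U(\calO)\otimes\calX$, define marked operations by
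\[
p(\ul{n_0},n_1,\dots,n_m)=p(*,\theta n_1,\dots,\theta n_m)\cdot n_0 .
\]
Since $\theta$ is a module map, it commutes with these operations, and hence with their sums $dq$. Relations \eqref{eq:r1} and \eqref{eq:r2} for $\calN$ therefore follow from the module axioms. Thus $\calN$ is an $\calO$-algebra and $\theta$ is a morphism of $\calO$-algebras.

As $\calO$ is the free $\calO$-algebra on $\calX$, there is a morphism $s\colon\calO\to\calN$ with $s(x)=1\otimes x$, and $\theta s=\id$. Consequently
\[
s\bigl(p(\ul{a_0},a_1,\dots,a_m)\bigr)=p(*,a_1,\dots,a_m)\cdot s(a_0).
\]
So $s\theta$ is a module endomorphism of $\calN$ fixing $\calX$, and $s\theta=\id$.

\smallskip
\textsl{Step two: counting dimensions.}
Let $\mu\colon\calP\circ\calW\to\calO$ be a surjective morphism of $\calP$-algebras, and put $w=f_\calW$. Then $\mu$ is bijective if and only if
\begin{equation}\label{eq:count}
f(w)=t\,f'(w).
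\end{equation}
Indeed, suppose that $\mu$ is bijective in arities less than $n$. Then $U(\calO)(n-1)\cong(\partial\calP\circ\calW)(n-1)$. By \eqref{eq:free}, the number $\dim\calO(n)/n!$ is the coefficient of $t^n$ in $tf'(w)$. Hence $\mu$ is bijective in arity $n$ exactly when the coefficients of $t^n$ on the two sides of \eqref{eq:count} agree, and the claim follows by induction.

For $\calW=\calT(\calY)$ we have $t=w-f_\calY(w)$. Since $w$ is invertible for composition, \eqref{eq:count} is then equivalent to \eqref{eq:size}.

\smallskip
\textsl{Step three: surjectivity.}
Let $\mu\colon\calP\circ\calT(\calY)\to\calO$ be induced by $\phi$. Every nontrivial tree has a vertex all of whose inputs are leaves, so the image of $\mu$ lies in $\iota\calP+\langle\phi\calY\rangle$. Conversely, suppose that this sum is $\calO$. The image of $\mu$ contains $\iota\calP$ and is stable under the substitutions $o\mapsto o\circ_i\phi(y)$. These increase arity, so induction on arity shows that $\mu$ is surjective. Together with step two, this proves~(iii).

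\smallskip
\textsl{Step four: from one-forms to operations.}
Suppose that $\calY\subset\Omega$ satisfies $\Omega=d\calP+\calU\cdot\calY$, and put $\calI=\langle\sigma\calY\rangle$. By \eqref{eq:r1} we have $\sigma(\calU\cdot\calY)\subset\calI$, so $\sigma\Omega\subset\iota\calP+\calI$. By \eqref{eq:r1} and \eqref{eq:r2}, a marked operation applied to elements of $\iota\calP$ gives an element of $\sigma\Omega$. As $\calI$ is an ideal, $\iota\calP+\calI$ is therefore an $\calO$-subalgebra of $\calO$. It contains $\calX$, so $\calO=\iota\calP+\calI$.

If $\calY$ freely generates a transversal submodule, then in addition $tf'=f_\Omega=f+f'f_\calY$, which is \eqref{eq:size}. Now (i) follows from (iii).

\smallskip
\textsl{Step five: from a free complement to a free module.}
Let $\calQ$ be any complement. We identify $\calO$ with $\calP\circ\calQ$ and $\calP$ with $\iota\calP$. The ideal $\calI=\langle\calQ^+\rangle$ is then spanned by the elements $p(q_1,\dots,q_m)$ with some $q_j\in\calQ^+$. Hence $\calO=\calP\oplus\calI$, and the projection $\pi\colon\calO\to\calP$ is a morphism of $\calP$-algebras. The subspecies $\calK=\calK_\calQ=\ker(\pi\sigma)$ is a submodule by \eqref{eq:r1}. It is transversal because $\pi\sigma d=\id$.

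Using step one, define $\tau=(U(\pi)\otimes\id)\,\theta^{-1}\colon\calO\to\Omega$. Then $\tau\sigma=\id$ and
\begin{equation}\label{eq:tau}
\tau\bigl(p(\ul{a_0},a_1,\dots,a_m)\bigr)=p(*,\pi a_1,\dots,\pi a_m)\cdot\tau(a_0).
\end{equation}
The map $\sigma\tau$ sends $p(\ul x,a_1,\dots,a_m)$ to $p(\ul x,\pi a_1,\dots,\pi a_m)$, so it is the identity modulo $\calI$. Thus $\tau^{-1}(\calK)=\calI$.

Suppose now that $\calQ=\calT(\calY)$, and put $\calK'=\calU\cdot\tau\calY\subset\calK$. The subspecies $\calI'=\tau^{-1}(\calK')\subset\calI$ is an ideal. Indeed, the right-hand side of \eqref{eq:tau} lies in $\calK'$ if $a_0\in\calI'$, and it vanishes if $a_j\in\calI'$ for some $j>0$. Since $\calI'$ contains $\calY$, and $\langle\calY\rangle=\langle\calQ^+\rangle$, we get $\calI'=\calI$. Hence
\[
\calK=\tau\sigma\calK\subset\tau\calI\subset\calK'.
\]
We have obtained a surjection $\calU\otimes\calY\to\calK$. By (iii), its source has generating series $f'f_\calY=tf'-f=f_\calK$, so it is an isomorphism.

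\smallskip
\textsl{Step six: from a free module to a free complement.}
Keep the notation $\calQ$, $\calI$, $\calK$, and suppose instead that $\calK$ is freely generated by $\calY$. We have $\langle\sigma\calY\rangle\subset\calI$, and $\calO=\calP+\langle\sigma\calY\rangle$ by step four. So $\calI=\langle\sigma\calY\rangle$. Let $\phi\colon\calY\to\calQ^+$ be $\sigma$ followed by the projection of $\calO=\calQ\oplus(\calP^+\circ\calQ)$ onto $\calQ$.

We show that $\calI=\langle\phi\calY\rangle$. Assume this in arities less than $n$, and let $y\in\calY$ have arity at most $n$. The difference $\sigma y-\phi y$ is a combination of elements $p(q_1,\dots,q_m)$ with $m\ge2$ and some $q_j\in\calQ^+\subset\calI$. This $q_j$ has arity less than $n$, so it belongs to the ideal $\langle\phi\calY\rangle$. Therefore $\sigma y$ belongs to that ideal too, which completes the induction.

Since \eqref{eq:size} holds by step four, (iii) shows that $\phi$ induces a bijection $\calP\circ\calT(\calY)\to\calP\circ\calQ$. The morphism of operads $\calT(\calY)\to\calQ$ is a direct summand of this map, so it is bijective. This proves~(ii).
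\end{proof}

\begin{remark}\label{rem:check}
Suppose that a map of species $\calY\to\Omega$ satisfies \eqref{eq:size} and $\Omega=d\calP+\calU\cdot\calY$. Then the surjection $\calP\oplus(\calU\otimes\calY)\to\Omega$ is bijective by dimension, so $\calY$ freely generates a transversal submodule. This is how we shall usually check the criterion.
\end{remark}

\begin{remark}
The criterion can fail. If $\calP\ne\calX$ satisfies it, then $f_\calY$ has a term $ct^{m+1}$ with $c>0$, and \eqref{eq:size} gives $t\frac{d}{dt}\log(f_\calP/t)=\sum_{j\ge1}(f_\calY/t)^j$. So $f_\calP$ dominates $t(1-ct^m)^{-1/m}$ coefficientwise, and has a finite radius of convergence. This rules out all nontrivial operads whose dimensions grow at most exponentially, for instance $\Com$ and $\Perm$.
\end{remark}

\begin{remark}
A complement need not be free. The operad $\calP$ defined by the identity $a(bc)=0$ has a basis of left-normed words. Let $y_n$, for $n\ge2$, be such a word of length $n$ marked at its last letter, and let $\calY$ be the subspecies generated by the $y_n$. Then $\Omega=d\calP+\calU\cdot\calY$, and $\sigma y_n\circ_n\sigma y_m=0$ by \eqref{eq:r1}. Steps three and four give a surjection $\calP\circ\calQ\to\pre\calP$, where $\calQ=\calT(\calY)/(y_n\circ_ny_m)$. The series $w=f_\calQ$ satisfies $w=t/(1-w)$, so \eqref{eq:count} holds and $\calQ$ is a complement. We do not determine here which operads have non-free complements.
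\end{remark}

\section{Applications}\label{sec:app}

We write $T(\calG)$ for the tensor algebra on a species $\calG$; for example, $\partial\Lie=T(\calX)$. An operad is Nielsen--Schreier if subalgebras of its free algebras in vector spaces are free. Many examples, including the pre-Lie and Lie-admissible operads, are given in \cite{DU}. In characteristic zero, a theorem of Umirbaev (\cite{Um}, see also the introduction of \cite{DU}) says that the enveloping algebras $\partial\calP(V)$ of the free algebras over such an operad are free associative algebras. Hence $\Tor_2^{\partial\calP}(\k,\k)$ vanishes on every vector space $V$, and $\partial\calP$ is a tensor algebra.

The species $\CL$ is spanned by the values $(\ell,\ell')$ of a universal invariant symmetric bilinear form on Lie elements. For $c\in\CL(n)$ and each $i$, there is a unique Lie element $\ell_i$ in the remaining variables with $c=(a_i,\ell_i)$, see \cite{Ch2}. In particular, $\dim\CL(n)=(n-2)!$ for $n\ge2$.

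\begin{theorem}\label{th:NS}
Let $\k$ have characteristic zero, and suppose that $\calU=\partial\calP$ is a tensor algebra, as is the case for every Nielsen--Schreier operad. Then $\pre\calP$ has a complement, and every complement is a free operad on $\Tor_1^\calU(\k,\calP)$.

In particular, every complement in $\PL$ is free on $\CL$. One complement is freely generated by the elements $\sum_ia_i\bullet\ell_i$ for $c\in\CL$.
\end{theorem}

\begin{proof}
For any submodule $\calK\subset\Omega$ we have $\Tor_1^\calU(\k,\calK)=\Tor_2^\calU(\k,\Omega/\calK)=0$. So $\calK$ is freely generated by an equivariant lift $\calY$ of $\k\otimes_\calU\calK$. If $\calK$ is transversal, the isomorphism of species $\calU\otimes\calY\cong\Omega/d\calP$ determines $\calY$ up to isomorphism, by semisimplicity and induction on arity.

Let $\eta\colon\Omega\to\calP$ be the module map that forgets the mark. Since $\eta d$ is multiplication by $n$ in arity $n$, the submodule $\calK_0=\ker\eta$ is transversal. It vanishes in arity one, so $\k\otimes_\calU\calK_0\cong\Tor_1^\calU(\k,\calP)$. Theorem~\ref{th:main} now gives the first assertion.

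For $\calP=\Lie$, bracketing with a variable identifies $\calX\otimes\Omega$ with the part of $\Omega$ of arity at least two. The map $\id\otimes\eta$ then identifies $\k\otimes_\calU\calK_0$ with the kernel of the bracket $\calX\otimes\Lie\to\Lie$. In arity $n\ge2$, this kernel has dimension $n(n-2)!-(n-1)!=(n-2)!$. By invariance, the derivation $[a_0,-]$ annihilates $c\in\CL(n)$, so
\[
\Bigl(a_0,\sum_i[a_i,\ell_i]\Bigr)=\sum_i([a_0,a_i],\ell_i)=0 .
\]
Hence $\sum_i[a_i,\ell_i]=0$, and we recover the classical fact that the injection $c\mapsto\sum_ia_i\otimes\ell_i$ identifies $\CL$ with that kernel. As $\eta d\ell_i=(n-1)\ell_i$, the forms $\sum_i[d\ell_i,a_i]$ freely generate $\calK_0$. Their images under $\sigma$ are $\sum_i\ell_i\triangleleft a_i=\frac12\sum_ia_i\bullet\ell_i$.
\end{proof}

\begin{remark}
In the theorem of \cite{Do}, the generating species is described as the span of all $\ell\bullet\ell'$ with $\ell,\ell'$ Lie monomials. That description should be read in the associated graded module used there, since inside $\PL$ the span is larger than $\CL$. Indeed, expand $[a_1,a_2]\bullet a_3$ and its two cyclic permutations in the basis of rooted trees. The coefficients of the corollas show that a vanishing combination must be a multiple of their sum, and that sum is our nonzero generator. So the span has dimension three in arity three.
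\end{remark}

Next, let $\Mag$ be the free operad on one binary operation without symmetry. We write the Leibniz identity as $(ab)c=(ac)b+a(bc)$, and the Zinbiel identity as $(ab)c=a(bc)+a(cb)$.

\begin{theorem}\label{th:mag}
We have $\pre\calP\cong\calP\circ\Mag$ in the following cases:
\begin{enumerate}
\item[(i)] $\calP$ is $\Ass$, $\Leib$ or $\Zinb$, the field is arbitrary, and $\Mag$ is generated by $a\ul b$;
\item[(ii)] $\calP=\Pois$, the field has characteristic zero, and $\Mag$ is generated by $\{\ul a,b\}-\ul ab$.
\end{enumerate}
\end{theorem}

\begin{proof}
In all cases $\dim\calP(n)=n!$, so \eqref{eq:size} reads $f_\calY=t^2$. Let $\calY$ be the subspecies generated by the given form, and put $\calK=\calU\cdot\calY$. By Remark~\ref{rem:check}, it suffices to prove that $\Omega=d\calP+\calK$.

\smallskip
\textsl{Step one: the three operads with one product.}
The operads $\Ass$ and $\Leib$ have bases of left-normed words, and $\Zinb$ has a basis of right-normed words. It is enough to show that $\calK$ contains every basis word marked at a letter other than the first. Below, $a,b$ are letters and $v$ is a word. We have
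\begin{align*}
(va)\ul b&=v(a\ul b)&&\text{in }\Omega_{\Ass},\\
(va)\ul b&=(v\ul b)a+v(a\ul b)&&\text{in }\Omega_{\Leib},\\
(av)\ul b&=(a\ul b)v&&\text{in }\Omega_{\Zinb}.
\end{align*}
By induction on length, $v\ul b\in\calK$ for all $v$. Multiplying on the right by letters settles the first two cases. In the third, we also get $a(\ul bv)=(a\ul b)v-a(v\ul b)\in\calK$, and we conclude by multiplying on the left by letters.

\smallskip
\textsl{Step two: reduction of the Poisson case to a determinant.}
For $\calP=\Pois$, the algebra $\calU$ is generated by the multiplications by Poisson elements and the brackets with variables. For a Poisson element $g$, possibly equal to $1$, we have
\[
\{g\ul a,b\}\equiv(\{g,b\}+gb)\,\ul a\pmod{\calK}.
\]
Hence the forms $g\ul a$ span $\Omega/\calK$, and $\dim(\Omega/\calK)(n)\le n!$. It remains to prove that $d\calP\cap\calK=0$.

Fix $n\ge2$. Let $A$ be the unital $\k[\hbar]$-subalgebra of $\k[\hbar^{\pm1}]\langle a_1,\dots,a_n\rangle$ generated by the elements $\hbar^{1-m}\ell$, where $\ell$ is a Lie polynomial over $\k$ of degree $m$. Let $\ell$ run through an ordered multihomogeneous basis of the free Lie algebra. By the Poincar\'e--Birkhoff--Witt theorem, the ordered products of the corresponding generators form a $\k[\hbar]$-basis of $A$. Moreover, $A/\hbar A$ with the bracket $(gh-hg)/\hbar$ is the free unital Poisson algebra.

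Put $q=1+\hbar$ and form the algebra $B=A\oplus Ae$, where $e^2=0$ and $ea_i=q\,a_ie$. It is free over $\k[\hbar]$ and commutative modulo $\hbar$. So $B/\hbar B$ is a Poisson algebra, and in it $\{e,a_i\}=ea_i$. Therefore the map $\varepsilon\colon\Omega(n)\to B/\hbar B$ that substitutes $e$ for the marked variable vanishes on $\calK(n)$. We shall show that $\varepsilon d$ is injective.

For $I\subset[n]=\{1,\dots,n\}$, let $A_I$ be the part of $A$ that is multilinear in the variables indexed by $I$. The substitution $a_i\mapsto e$ maps $A$ to $B$, because $B$ is closed under $(gh-hg)/\hbar$. The sum of these substitutions is a map
\[
D\colon A_{[n]}\to\bigoplus_{i=1}^nA_{[n]\setminus\{i\}}\,e
\]
between free $\k[\hbar]$-modules of rank $n!$. Its reduction modulo $\hbar$ is $\varepsilon d$, so we need to show that $\det D$ is not divisible by $\hbar$.

\smallskip
\textsl{Step three: the order of the determinant.}
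After inverting $\hbar$ we may use the bases of words, in which
\[
D(a_{i_1}\cdots a_{i_n})=\sum_{j=1}^nq^{n-j}\,a_{i_1}\cdots\widehat{a_{i_j}}\cdots a_{i_n}\,e .
\]
Writing the missing letter in place of $e$ turns $D$ into an operator $\beta_n$ on multilinear words. Let $\alpha_n$ be the operator $\sum_{\pi\in S_n}q^{\operatorname{inv}(\pi)}\pi$, acting on the positions of the letters. Zagier's formula \cite[Th.~2]{Za} is
\[
\det\alpha_n=\prod_{k=1}^{n-1}\bigl(1-q^{k(k+1)}\bigr)^{n!\,(n-k)/(k(k+1))}.
\]
Now $\alpha_n$ is $\beta_n$ followed by $\alpha_{n-1}$ acting on the first $n-1$ positions. Hence
\[
\det\beta_n=\frac{\det\alpha_n}{(\det\alpha_{n-1})^n}=\prod_{k=1}^{n-1}\bigl(1-q^{k(k+1)}\bigr)^{n!/(k(k+1))}.
\]
In characteristic zero, this vanishes at $\hbar=0$ to order exactly
\[
\sum_{k=1}^{n-1}\frac{n!}{k(k+1)}=n!-(n-1)!.
\]

The basis of $A_{[n]}$ consists of elements $\hbar^{-(n-r)}\ell_1\cdots\ell_r$, where the products $\ell_1\cdots\ell_r$ form a $\k$-basis of the span of multilinear words. Let $c_n$ be the sum of the numbers $n-r$ over this basis. Changing bases in the source and the target, we see that $\det D$ has order
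\[
n!-(n-1)!-c_n+nc_{n-1}.
\]
There are as many basis elements with $r$ factors as permutations with $r$ cycles, so $\sum z^{n-r}=\prod_{j=1}^{n-1}(1+jz)$. Differentiating at $z=1$ gives $c_n=nc_{n-1}+(n-1)\,(n-1)!$. The order of $\det D$ is therefore zero.
\end{proof}

\begin{remark}
For $\Pois$, the submodule $\calK_0=\ker\eta$ is not free. Its elements $\kappa(a,b)=\ul ab-a\ul b$ of lowest arity satisfy $c\,\kappa(a,b)+a\,\kappa(b,c)+b\,\kappa(c,a)=0$. So the condition of Theorem~\ref{th:main} cannot be replaced by the freeness of $\calK_0$, even in characteristic zero.
\end{remark}

We turn to iterated splittings. The species $\partial^2\calP$ consists of operations with two extra inputs, and it is a left $\partial\calP$-module by composition.

\begin{theorem}\label{th:iter}
Suppose that $\partial^2\calP=\partial\calP\otimes\calD$ is a free $\partial\calP$-module, and that $\calO=\pre\calP=\calP\circ\calW$ is a free $\calP$-algebra. Then $\pre\calO$ has a free complement:
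\[
\pre\calO\cong\calO\circ\calT\bigl(\calX\otimes\calX\otimes(\calD\circ\calW)\bigr).
\]
Moreover, $\partial^2\calO$ is a free $\partial\calO$-module, so that $\calO$ again satisfies both hypotheses.
\end{theorem}

\begin{proof}
\textsl{Step one: generating series.}
Put $f=f_\calP$, $w=f_\calW$ and $g=tf_\calD(w)$, and note that $f_\calD=f''/f'$. By \eqref{eq:count} we have $f_\calO=f(w)=tf'(w)$. Differentiating gives $w'=1/(1-g)$. Since $f_\calO'=f'(w)w'$, it follows that
\begin{equation}\label{eq:iter}
t-\frac{f_\calO}{f_\calO'}=t^2f_\calD(w),\qquad
\frac{f_\calO''}{f_\calO'}=2f_\calD(w)\,w'+tf_\calD'(w)\,(w')^2 .
\end{equation}
By \eqref{eq:free}, $\calO$ is spanned by the elements
\begin{equation}\label{eq:span}
p(\ul x,w_1,\dots,w_m),\qquad x\text{ a variable},\quad w_i\in\calW .
\end{equation}

\smallskip
\textsl{Step two: a transversal submodule for $\calO$.}
Let $\calE\subset\partial\calO$ be spanned by the elements $p(*,\ul x,b_1,\dots,b_m)$, and let $\calV\subset\partial\calO$ be spanned by the unmarked elements $p(*,b_1,\dots,b_m)$. Here $p\in\calP$, $b_i\in\calO$, and $x$ is a variable. Put $\calJ=\calE\cdot\partial\calO$, the product being composition at $*$.

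If $o$ is of the form \eqref{eq:span}, replacing any variable other than $x$ by $*$ gives an element of $\calJ$. So all terms of $do$ but one lie in $\calJ\otimes\calX$, and
\[
\Omega_\calO=d\calO+\calJ\otimes\calX .
\]
For the same reason, $\partial\calO$ is spanned by $\calJ$ and the elements
\[
p(\ul *,b_1,\dots,b_m)=p(*,b_1,\dots,b_m)-\sum_ip(*,b_1,\dots,\ul{b_i},\dots,b_m).
\]
Writing $b_i$ in the form \eqref{eq:span} and using \eqref{eq:r1}, we see that the last sum lies in $\calE$. Hence $\partial\calO=\calV+\calJ$. Relation \eqref{eq:r2} gives $\calE\cdot\calV\subset\calE$, so $\calJ\subset\calE+\calE\cdot\calJ$. As $\calE$ vanishes in arity zero, induction on arity yields $\calJ\subset\partial\calO\cdot\calE$.

In an element $p(*,\ul x,b_1,\dots,b_m)$ of $\calE$, we may assume by \eqref{eq:r2} that all $b_i$ lie in $\calW$. Regard $p$ as an element of $\partial^2\calP=\partial\calP\otimes\calD$ through its first two inputs. Then \eqref{eq:r1} shows that $\calE\subset\partial\calO\cdot\calE_0$, where $\calE_0$ is spanned by the elements $\delta(*,\ul x,w_1,\dots,w_m)$ with $\delta\in\calD$. Thus
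\[
\Omega_\calO=d\calO+\partial\calO\cdot(\calE_0\otimes\calX).
\]
The species $\calE_0$ is a quotient of $\calX\otimes(\calD\circ\calW)$. The first formula of \eqref{eq:iter}, Remark~\ref{rem:check} and Theorem~\ref{th:main} now give the factorization.

\smallskip
\textsl{Step three: the second derivative.}
Let $\alpha,\beta$ be the extra inputs of $\partial^2\calO$. We examine the elements \eqref{eq:span} in the quotient $\k\otimes_{\partial\calO}\partial^2\calO$. If $\alpha$ and $\beta$ occur in the same $w_i$, the element vanishes there. Otherwise they occur in two different arguments of $p$, through which we regard $p$ as an element of $\partial\calP\otimes\calD$. By \eqref{eq:r1} and \eqref{eq:r2}, the terms whose factor in $\partial\calP$ has positive arity vanish in the quotient. What remains are the elements
\[
\delta(\ul\alpha,w_\beta,w_1,\dots),\qquad
\delta(w_\alpha,\ul\beta,w_1,\dots),\qquad
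\delta(w_\alpha,w_\beta,\ul x,w_1,\dots),
\]
where $\delta\in\calD$ and $w_\alpha,w_\beta\in\partial\calW$ contain $\alpha,\beta$ respectively. These elements therefore generate the module $\partial^2\calO$. They span the image of the species
\[
\calG=\bigl(\partial\calW\otimes(\calD\circ\calW)\bigr)^{\oplus2}\oplus
\bigl(\partial\calW\otimes\partial\calW\otimes\calX\otimes(\partial\calD\circ\calW)\bigr).
\]
By the second formula of \eqref{eq:iter}, the surjection $\partial\calO\otimes\calG\to\partial^2\calO$ is bijective.
\end{proof}

\begin{corollary}
Let $\k$ have characteristic zero, and let $\calP$ be $\Ass$, $\Zinb$, $\Pois$ or a Nielsen--Schreier operad. For every $k\ge0$, the operad $\pre^{k+1}\calP$ is the composition of $\pre^k\calP$ with a free suboperad. In particular, the operads of L-dendriform algebras and of quadri-algebras factor as
\[
\LDend\cong\PL\circ\calT(\calX\otimes\PL),\qquad
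\Quadri\cong\Dend\circ\calT\bigl((\calX\otimes\Mag)^{\oplus2}\bigr).
\]
\end{corollary}

\begin{proof}
We check the hypotheses of Theorem~\ref{th:iter}. Since $\Zinb=\pre\Com$, we may replace $\Zinb$ by $\Com$. The second hypothesis holds by Theorems \ref{th:NS} and~\ref{th:mag}, and for $\Com$ because shuffle algebras are polynomial algebras \cite{Ra}.

For the first hypothesis, if $\partial\calP=T(\calG)$, then $\partial^2\calP=T(\calG)\otimes\partial\calG\otimes T(\calG)$ is free. For $\Com$, the module is free on $\alpha\beta$. For $\Ass$, it is free on the words whose two end letters are $\alpha$ and $\beta$. For $\Pois$, the Leibniz and Jacobi identities show that it is generated by the elements $\alpha\,u(\beta)$ and $\{\alpha,u(\beta)\}$, where $u$ is a composition of brackets with variables. These are counted by $2/(1-t)=f_\calP''/f_\calP'$, so they generate freely.

Finally, for $\Lie$ we have $\calD=T(\calX)$, and $\calX\otimes T(\calW)\cong\PL$ by \eqref{eq:free}. For $\Ass$ we have $\calD=T(\calX)^{\oplus2}$ and $\calW=\Mag$, and $\calX\otimes T(\Mag)\cong\Mag$.
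\end{proof}

The factorizations also pass to coproducts of operads amalgamated over $\calP$.

\begin{proposition}\label{prop:amalg}
Suppose that $\calO=\pre\calP$ has a complement $\calT(\calY)$. Let $\calP\to\calR$ be a morphism of operads such that $\calR=\calP\circ\calZ$ is a free $\calP$-algebra. Then the composition map
\[
\mu\colon\calR\circ\calT(\calY\circ\calZ)\to\calR\vee_\calP\calO
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Write $\calZ=\calX\oplus\calZ^+$, and put $\calW=\calT(\calY\circ\calZ)$ and $\calV=\calZ\circ\calW$. Then $\calW=\calX\oplus(\calY\circ\calV)$, so $\calV=\calS\oplus(\calY\circ\calV)$ with $\calS=\calX\oplus(\calZ^+\circ\calW)$. By induction on arity, the inclusion $\calY\circ\calV\to\calV$ makes $\calV$ the free $\calT(\calY)$-algebra on $\calS$. Thus
\[
B=\calR\circ\calW=\calP\circ\calV=\calO\circ\calS
\]
is both an $\calR$-algebra and an $\calO$-algebra, with the same underlying $\calP$-algebra. It is generated by $\calX$ under the operations of $\calR$ and $\calY$. This gives a surjection $\psi\colon\calR\vee_\calP\calO\to B$.

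The map $\mu$ is a morphism of $\calR$-algebras, and by construction its restriction to $\calV$ commutes with the operations of $\calY$. So on $\calV$ it agrees with the morphism of $\calO$-algebras extending $\mu|_\calS$. Both maps are morphisms of $\calP$-algebras, so they agree on $B$. Hence $\mu\psi$ is an endomorphism of the free $(\calR\vee_\calP\calO)$-algebra on $\calX$ that fixes $\calX$. Therefore $\mu\psi=\id$, and $\mu$ is bijective.
\end{proof}

\begin{remark}
Let $\calR_n$ be the coproduct over $\calP$ of $n$ copies of $\calO$. Put $\calY_0=\calY$ and $\calY_{n+1}=\calY_n\circ\calT(\calY_n)=\calT(\calY_n)^+$. By induction, Proposition~\ref{prop:amalg} gives $\calR_{n+1}\cong\calR_n\circ\calT(\calY_n)$. The case $\calP=\Lie$ is the theorem of Laubie \cite{La}.
\end{remark}

\end{document}
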